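\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short convergence proof for persistence-based optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Losses built from persistence diagrams are commonly minimized by stochastic subgradient descent.
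Carri\`ere, Chazal, Glisse, Ike and Kannan showed that, for a definable and locally Lipschitz loss, the values converge and all limit points are critical, almost surely.
Their proof invokes a general theorem that rests on Whitney stratifications and on the approximation theory of differential inclusions.
We give a short proof that needs neither.
Near a noncritical point, the loss satisfies a version of the subgradient inequality for convex functions, with respect to one well-chosen nearby point.
Both conclusions follow by expanding the squared distance to that point over a single iteration.
Beyond elementary analysis, we use only definable choice, the monotonicity theorem, and the convergence of $L^2$-bounded martingales.
\end{abstract}

\section{Introduction}\label{sec:intro}

Persistence diagrams summarize the topology of data, and many learning tasks now involve a loss that depends on them---see, e.g., the survey \cite{survey}.
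Such losses are usually neither smooth nor convex.
The basic guarantee for their minimization is Theorem~4.2 of \cite{source}, on the almost sure convergence of stochastic subgradient descent.
It is obtained there by checking that the loss is definable in an o-minimal structure and applying Corollary~5.9 of \cite{DDKL}.
The difficulty lies in this corollary, which combines the geometry of stratifiable functions \cite{BDLS,DIL} with stochastic approximation for differential inclusions \cite{BHS,DR}---see \cite{tame} for a recent exposition.
An older approach, and the closest to ours, is due to Norkin and his coauthors \cite{Norkin,MGN,EN}, who build on the method of Nurminski \cite{Nur}.
It works in discrete time, for functions with a first-order expansion of semismooth type whose critical values contain no interval.
Definable locally Lipschitz functions have both properties, by \cite{BDL} and \cite{BDLS}, so these works together give a second proof.
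In both proofs, the central task is to follow the iterates over a time window and to show that the loss has dropped somewhere in it.

\paragraph{Contributions and outline.}
We prove Theorem~4.2 of \cite{source} without assuming any of the results above, and we replace the analysis over a time window by an inequality for a single iteration.

After recalling the persistence map (Section~\ref{sec:filt}), we show that every noncritical point $a$ lies in a small ball, \emph{not centered at $a$}, in which negative subgradients point towards the center wherever the loss is not noticeably below its value at $a$ (Section~\ref{sec:sub}).
Once the noise is subtracted, late iterates can neither leave this ball nor stay in it forever unless the loss drops.
The first fact gives the convergence of the values, and the second gives the criticality of the limit points (Section~\ref{sec:min}).
This use of an off-center ball is, to our knowledge, new in this problem.
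The other ingredients are known; we prove them all and credit them where they appear.

\section{Filtrations and the persistence map}\label{sec:filt}

This section fixes the setting, which is that of \cite{source}.
For background on persistent homology, see, e.g., \cite{EH}.

Let $K$ be a finite simplicial complex.
A \emph{filtration} of $K$ is a vector $F\in\bR^{|K|}$ with $F_\tau\le F_\sigma$ whenever $\tau\subseteq\sigma$, and $\Filt_K$ is the set of filtrations.
To compute the persistence diagram of $F$, one sorts the simplices by their values, breaking ties by a fixed rule that puts faces first.
From this order alone, the persistence algorithm splits $K$ into $p$ pairs $(\sigma,\sigma')$ and $q$ unpaired simplices $\tau$, where $q$ is the sum of the Betti numbers of $K$.
Listing the points $(F_\sigma,F_{\sigma'})$ in lexicographic order and the numbers $F_\tau$ in increasing order gives the vector
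\[
\Pers(F)\in(\bR^2)^p\times\bR^q=\bR^{|K|}.
\]

\begin{definition}
A \emph{parametrized family of filtrations} is a map $\Phi\colon A\to\Filt_K$; here $A\subseteq\bR^d$.
A \emph{function of persistence} is a map $E\colon(\bR^2)^p\times\bR^q\to\bR$ that is unchanged when the $p$ points, or the $q$ numbers, are reordered.
The associated \emph{loss} is $\cL=E\circ\Pers\circ\Phi$.
\end{definition}

\section{Subgradients of definable functions}\label{sec:sub}

In this section we prove two inequalities for subgradients.
The algorithm plays no role yet.

\subsection{Background on definable sets and subgradients}

An \emph{o-minimal structure} consists of a Boolean algebra of subsets of each $\bR^n$, called \emph{definable} sets, such that algebraic sets are definable, products and coordinate projections of definable sets are definable, and the definable subsets of $\bR$ are the finite unions of points and intervals.
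A map is definable if its graph is.
It follows from the axioms that a set described by a first-order formula in definable sets and polynomial inequalities is definable.
In particular, compositions and derivatives of definable maps are definable.
We fix a structure and use two textbook facts---see \cite{Coste} or Chapters~3, 6 and~7 of \cite{vdD}.

\begin{itemize}
\item \emph{Definable choice.} If $S\subseteq\bR\times\bR^d$ is definable and its projection to $\bR$ contains an interval $I$, then $S$ contains the graph of a definable map $\gamma\colon I\to\bR^d$.
\item \emph{Monotonicity.} If $g\colon I\to\bR$ is definable on an open interval, then removing finitely many points from $I$ leaves intervals on each of which $g$ is $C^1$ and monotone. In particular, $g$ has a limit in $[-\infty,+\infty]$ at each end of $I$.
\end{itemize}

Let $A\subseteq\bR^d$, let $f\colon A\to\bR$ be locally Lipschitz, and let $\Omega$ be the set of interior points of $A$ at which $f$ is differentiable.
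The \emph{Clarke subdifferential} of $f$ at $z\in A$ is
\[
\partial f(z)=\mathrm{Conv}\bigl\{\lim_i\nabla f(z_i)\;:\;z_i\in\Omega,\ z_i\to z\bigr\}.
\]
If $0\in\partial f(z)$, then $z$ is a \emph{critical point} and $f(z)$ is a \emph{critical value}.
Since $\nabla f$ is bounded near each point of $A$, the sets $\partial f(z)$ are compact, and they are uniformly bounded when $z$ ranges over a compact subset of $A$.
Taking limits and convex combinations gives the following principle.
\begin{itemize}
\item[(P)] Let $U\subseteq\bR^d$ be open, and let $h\colon A\to\bR^d$ and $c\colon A\to\bR$ be continuous.
If $\ip{\nabla f(z)}{h(z)}\ge c(z)$ for all $z\in U\cap\Omega$, then $\ip{y}{h(z)}\ge c(z)$ for all $z\in U\cap A$ and $y\in\partial f(z)$.
\end{itemize}

\begin{proposition}\label{prop:def}
If $\Phi$ and $E$ are definable, so is $\cL$.
If $f$ is definable, so are $\Omega$, $\nabla f$ and the set of critical points of $f$.
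\end{proposition}

\begin{proof}
One writes out the definitions as formulas---see Appendix.
\end{proof}

For the rest of this section, $f\colon A\to\bR$ is definable and locally Lipschitz.

\subsection{A first-order inequality}

The next lemma is one half of the semismoothness of definable functions \cite{BDL}.
We follow the curve argument of \cite{BDL,DD}.
Reducing first to points of differentiability, as in \cite{QS}, lets us use the ordinary chain rule.

\begin{lemma}\label{lem:semi}
Let $a\in A$ and $\eps>0$.
For all $z\in A$ close enough to $a$ and all $y\in\partial f(z)$,
\begin{equation}\label{eq:semi}
\ip{y}{z-a}\ \ge\ f(z)-f(a)-\eps\|z-a\|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $f(a)=0$.
By (P), it suffices to show that the definable set
\[
S=\{z\in\Omega\;:\;\ip{\nabla f(z)}{z}<f(z)-\eps\|z\|\},
\]
which does not contain $0$, avoids a neighborhood of $0$.
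Suppose it does not.
Then the definable set $\{\|z\|:z\in S\}$ contains an interval $(0,t_0)$, and definable choice gives a definable map $\gamma\colon(0,t_0)\to S$ with $\|\gamma(t)\|=t$.

By monotonicity, $\gamma$ is $C^1$ for small $t$, and as $t\downarrow0$ we have $\gamma'(t)\to v\in[-\infty,+\infty]^d$ and $\nabla f(\gamma(t))\to g$.
The vector $g$ is finite because $\nabla f$ is bounded near $0$.
By l'H\^opital's rule $\gamma(t)/t\to v$, so $v$ is a unit vector.
Since $f$ is differentiable at each $\gamma(t)$, the same rule gives
\[
\lim_{t\downarrow0}\frac{f(\gamma(t))}{t}=\lim_{t\downarrow0}\ip{\nabla f(\gamma(t))}{\gamma'(t)}=\ip{g}{v}.
\]
Now put $z=\gamma(t)$ in the inequality defining $S$, divide by $t$ and let $t\downarrow0$.
We get $\ip{g}{v}\le\ip{g}{v}-\eps$, a contradiction.
\end{proof}

The case $y=0$ already gives the Sard property of \cite{BDLS}.

\begin{corollary}\label{cor:sard}
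Every nonempty open interval contains a number that is not a critical value of $f$.
\end{corollary}

\begin{proof}
Otherwise, definable choice gives a definable map $\gamma$ on an open interval such that $\gamma(t)$ is critical and $f(\gamma(t))=t$.
By monotonicity, $\gamma$ is differentiable at some $s$.
For any $\eps>0$, inequality~\eqref{eq:semi} with $a=\gamma(s)$, $z=\gamma(t)$ and $y=0$ reads $t-s\le\eps\|\gamma(t)-\gamma(s)\|$ for $t$ close to $s$.
Letting $t\downarrow s$, we get $1\le\eps\|\gamma'(s)\|$ for every $\eps>0$, which is absurd.
\end{proof}

\subsection{Subgradients near a noncritical point}

If $f$ were convex and $f(b)=f(a)-2\eta$, every $y\in\partial f(z)$ would satisfy $\ip{y}{z-b}\ge f(z)-f(a)+2\eta$.
This is what drives the classical analysis of the subgradient method \cite{Shor}.
Our key observation is that the same inequality holds near any noncritical point $a$, for a suitable $b$.
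Moving the base point of \eqref{eq:semi} in a descent direction turns its error term into a gain.

\begin{proposition}\label{prop:key}
Let $a\in A$ be noncritical.
For every small enough $r>0$, there exist $b\in\bR^d$ with $\|b-a\|=r$ and $\eta>0$ such that
\begin{equation}\label{eq:key}
\ip{y}{z-b}\ \ge\ f(z)-f(a)+2\eta
\qquad\text{whenever } z\in A,\ \|z-a\|<4r,\ y\in\partial f(z).
\end{equation}
\end{proposition}

\begin{proof}
The compact convex set $\partial f(a)$ does not contain $0$, so there are a unit vector $u$ and $\eps>0$ with $\ip{y}{u}>6\eps$ on $\partial f(a)$.
Then $\ip{\nabla f(z)}{u}\ge6\eps$ for all $z\in\Omega$ close to $a$, because these gradients are bounded and their limit points as $z\to a$ lie in $\partial f(a)$.
By (P) and Lemma~\ref{lem:semi}, if $r$ is small enough, both $\ip{y}{u}\ge6\eps$ and \eqref{eq:semi} hold for all $z$ and $y$ as in \eqref{eq:key}.
With $b=a-ru$ and $\eta=r\eps$, we obtain
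\[
\ip{y}{z-b}=\ip{y}{z-a}+r\ip{y}{u}\ \ge\ f(z)-f(a)-4r\eps+6r\eps=f(z)-f(a)+2\eta.\qedhere
\]
\end{proof}

\section{Minimizing functions of persistence}\label{sec:min}

\subsection{Stochastic subgradient descent}

The algorithm is the iteration
\begin{equation}\label{eq:sgd}
x_{k+1}=x_k-\alpha_k(y_k+\zeta_k),\qquad y_k\in\partial\cL(x_k),
\end{equation}
with step sizes $\alpha_k\in\bR$ and random errors $\zeta_k\in\bR^d$.
Write $\cF_k=\sigma(x_j,y_j,\zeta_j:j<k)$.
The assumptions of \cite{source}, taken from \cite{DDKL}, are as follows.
\begin{enumerate}
\item The steps satisfy $\alpha_k\ge0$, $\sum_k\alpha_k=\infty$ and $\sum_k\alpha_k^2<\infty$.
\item The sequence $(x_k)_k$ is almost surely bounded.
\item Almost surely, $\bE[\zeta_k\mid\cF_k]=0$ and $\bE[\|\zeta_k\|^2\mid\cF_k]\le\psi(x_k)$ for all $k$, where $\psi\colon\bR^d\to\bR$ is bounded on bounded sets.
\end{enumerate}
The iterates and their limit points are understood to lie in the domain $A$.
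If $A$ is closed, for instance if $A=\bR^d$ as in \cite{DDKL}, this says only that \eqref{eq:sgd} is defined.
For other domains it is implicit in \cite{source}, since critical points belong to $A$, and the statement is false without it---see Appendix.

\begin{theorem}[Theorem~4.2 of \cite{source}]\label{thm:main}
Let $K$ be a finite simplicial complex and $A\subseteq\bR^d$.
Suppose that the family of filtrations $\Phi\colon A\to\Filt_K$ and the function of persistence $E$ are definable in an o-minimal structure, and that $\cL=E\circ\Pers\circ\Phi$ is locally Lipschitz.
If the iteration \eqref{eq:sgd} satisfies Assumptions~1--3, then almost surely $(\cL(x_k))_k$ converges and every limit point of $(x_k)_k$ is a critical point of $\cL$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:def}, the results of Section~\ref{sec:sub} apply to $f=\cL$.

\medskip\noindent\textbf{Step 1: subtracting the noise.}
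Let $v_k=\bE[\|\zeta_k\|^2\mid\cF_k]$.
For each integer $N\ge1$, the partial sums of $\sum_k\alpha_k\zeta_k\mathbf{1}_{\{v_k\le N\}}$ form a martingale with second moments at most $N\sum_k\alpha_k^2$.
A martingale bounded in $L^2$ converges almost surely \cite[Chapter~12]{Williams}.
By Assumptions~2 and~3, $\sup_kv_k<\infty$ almost surely, and then one of these countably many series is $\sum_k\alpha_k\zeta_k$ itself.
Hence $\sum_k\alpha_k\zeta_k$ converges almost surely.

Fix an outcome for which this series converges and $(x_k)_k$ is bounded.
The rest of the proof is deterministic.
Set $w_k=x_k-\sum_{j\ge k}\alpha_j\zeta_j$, so that
\[
w_{k+1}=w_k-\alpha_ky_k\qquad\text{and}\qquad x_k-w_k\to0.
\]
The iterates lie in a compact subset of $A$, so $(y_k)_k$ is bounded.
As $\alpha_k\to0$, it follows that $x_{k+1}-x_k\to0$.

\medskip\noindent\textbf{Step 2: one iteration near a noncritical point.}
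Let $a\in A$ be noncritical, take $r$, $b$, $\eta$ as in Proposition~\ref{prop:key}, and let $B$ be the open ball with center $b$ and radius $2r$.
Note that $a\in B$.
For all large $k$ we have $\|x_k-w_k\|<r$, and therefore
\begin{equation}\label{eq:near}
w_k\in B\quad\Longrightarrow\quad\|x_k-a\|<4r.
\end{equation}
Expanding the square gives
\[
\|w_{k+1}-b\|^2=\|w_k-b\|^2-2\alpha_k\ip{y_k}{x_k-b}+\alpha_k\Bigl[2\ip{y_k}{x_k-w_k}+\alpha_k\|y_k\|^2\Bigr].
\]
The term in square brackets tends to $0$, so it is eventually at most $\eta$.
By \eqref{eq:key}, we have $\ip{y_k}{x_k-b}\ge\eta$ whenever $\|x_k-a\|<4r$ and $f(x_k)\ge f(a)-\eta$.
Hence, for all large $k$,
\begin{equation}\label{eq:trap}
w_k\in B\ \text{ and }\ f(x_k)\ge f(a)-\eta
\quad\Longrightarrow\quad
\|w_{k+1}-b\|^2\le\|w_k-b\|^2-\eta\alpha_k,
\end{equation}
and in that case $w_{k+1}\in B$ as well.

\medskip\noindent\textbf{Step 3: the values converge.}
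The sequence $(f(x_k))_k$ is bounded.
If it does not converge, Corollary~\ref{cor:sard} lets us choose
\[
\liminf_k f(x_k)<c<c'<\limsup_k f(x_k)
\]
such that $c$ is not a critical value.
The values go from below $c$ to above $c'$ infinitely often, so there are indices $m_i\le n_i$ with $m_i\to\infty$ and
\[
f(x_{m_i-1})<c,\qquad f(x_k)\ge c\ \text{ for } m_i\le k\le n_i,\qquad f(x_{n_i})>c'.
\]
Passing to a subsequence, assume that $x_{m_i}\to a\in A$.
Then $x_{m_i-1}\to a$ too, so $f(a)=c$ and $a$ is noncritical.
Apply Step~2 with $r$ so small that $f(z)<c'$ for all $z\in A$ with $\|z-a\|<4r$.
For large $i$ we have $w_{m_i}\in B$, hence $w_{n_i}\in B$ by \eqref{eq:trap} and induction.
Then \eqref{eq:near} gives $f(x_{n_i})<c'$, a contradiction.

\medskip\noindent\textbf{Step 4: the limit points are critical.}
Suppose that a limit point $a$ is noncritical, and apply Step~2 to it.
By Step~3, $f(x_k)\to f(a)$, so $f(x_k)\ge f(a)-\eta$ for all large $k$.
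Moreover, $w_m\in B$ for arbitrarily large $m$.
For such an $m$, induction shows that the conclusion of \eqref{eq:trap} holds for every $k\ge m$.
Summing gives $\eta\sum_{k\ge m}\alpha_k\le\|w_m-b\|^2$, which contradicts Assumption~1.
\end{proof}

The proof uses only that $\cL$ is definable and locally Lipschitz.
It therefore also establishes the definable case of Corollary~5.9 of \cite{DDKL}, which is stated there for the larger class of Whitney stratifiable functions.

\subsection{Comparison with earlier proofs}

\paragraph{Differential inclusions.}
The proof in \cite{DDKL} takes a Whitney stratification of the graph of the loss and uses the projection formula of \cite{BDLS}.
From these it derives the Sard property and a chain rule along absolutely continuous curves, hence descent along the solutions of $\dot z\in-\partial f(z)$.
It then interpolates the iterates, applies the functional approximation theorem of \cite{DR}, and transfers the descent back to discrete time in a non-escape argument.
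Of all this, we keep only the Sard property, now a short corollary of Lemma~\ref{lem:semi}, and the choice of crossing indices in Step~3.

\paragraph{Generalized gradients.}
The idea of using an expansion like \eqref{eq:semi} at a noncritical limit point is Norkin's \cite{Norkin,MGN,EN}, and the level-crossing argument goes back to Nurminski \cite{Nur}.\footnote{Our description of these four works relies on recollection and on the accounts in \cite{Rus,DD}; we did not have the originals at hand.}
In that approach the expansion stays based at $a$, where $\ip{y_k}{x_k-a}$ has no definite sign.
One therefore follows the iterates over a window of prescribed total step size, expresses their displacement through weighted averages of subgradients, and proves an auxiliary lemma that locates an index at which the inner product is sufficiently negative.
With the base point $b$, the inner product has the right sign at every relevant index.
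The window, the averages and the auxiliary lemma all disappear, and \eqref{eq:trap} itself keeps the iterates in the region where the expansion holds.
The substitution in Step~1 is a standard device---see, e.g., \cite{Rus}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the convergence of stochastic subgradient descent for persistence-based losses follows from the squared-distance computation of convex optimization, carried out in a small off-center ball.
O-minimality is needed only for Lemma~\ref{lem:semi} and its corollary, and both are proved along a single curve.
The argument gives no rate, since it does not control the radius in Proposition~\ref{prop:key}.
It would be interesting to know whether a quantitative form of this proposition leads to rates like those obtained from Lipschitz stratifications in \cite{CS}.

\appendix

\section*{Proof of Proposition~\ref{prop:def}}

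For the first assertion we argue as in \cite{source}.
Split $\Filt_K$ according to the outcomes of all comparisons between the coordinates of $F$.
This gives finitely many pieces, each described by linear equations and inequalities.
The pairing and the sorting in Section~\ref{sec:filt} depend only on these outcomes, so on each piece $\Pers$ is a fixed permutation of the coordinates.
Hence $\Pers$ is definable, and so is $\cL=E\circ\Pers\circ\Phi$.

For the second assertion, the graph of $\nabla f$ is the set of pairs $(z,g)$ such that $z\in A$ and
\[
\forall\eps>0\ \ \exists\rho>0\ \ \forall h,\quad
\|h\|<\rho\ \Longrightarrow\ \bigl(z+h\in A\ \text{ and }\ |f(z+h)-f(z)-\ip{g}{h}|\le\eps\|h\|\bigr).
\]
This graph is therefore definable, as are its projection $\Omega$ and its closure $G$.
By Carath\'eodory's theorem on convex hulls, $z\in A$ is critical if and only if there exist $(z,g_0),\dots,(z,g_d)\in G$ and $\lambda_0,\dots,\lambda_d\ge0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_ig_i=0$.
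This is again a first-order formula.
\qed

\section*{A remark about the domain in Theorem~\ref{thm:main}}

When $A$ is not closed, the convention that the limit points lie in $A$ cannot be dropped, even for the convergence of the values.
Let $K$ be a single vertex, $E$ the identity and $A=\bR\setminus\{0\}$.
Let $\Phi(x)=-x$ for $x<0$ and $\Phi(x)=1+x$ for $x>0$.
Then $\cL=\Phi$ is semi-algebraic and locally Lipschitz on $A$.
Take $\alpha_k=1/k$, $\zeta_k=0$ and $x_1$ irrational.
The iterates $x_{k+1}=x_k-\operatorname{sign}(x_k)/k$ are irrational, so they stay in $A$.
They change sign infinitely often and tend to $0\notin A$.
Assumptions~1--3 hold, yet $(\cL(x_k))_k$ accumulates at both $0$ and $1$.

\end{document}
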